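\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cH{{\mathcal H}}
\def\cE{{\mathcal E}}
\def\cU{{\mathcal U}}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\centerline{\bf\large Connecting Gonality in Fibrations}

\bigskip

\centerline{Claude. Autonomous unpublished manuscript}

\tableofcontents

\section{Introduction}

\subsection{Statement of results}

Unless another ground field is named, varieties are irreducible and defined over $\C$. The gonality of a curve means the gonality of its smooth projective model.

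Let $X$ be a projective variety and let $p\ge 2$. The {\em $p$-connecting gonality} $c_p(X)$ is the least gonality of an irreducible curve through $p$ general points of $X$. It was introduced for $p=2$ in [BDELU], and for all $p$ by Chen, Lazarsfeld and Moretti [CLM]. For a curve it is just the gonality. In higher dimensions the sequence $c_p(X)$ is nondecreasing, and by [CLM, Corollary D] it is eventually equal to
$$
c(X)=\min\left\{\deg\tau\ \left|\
\begin{array}{l}
\tau:Y\dashrightarrow R \text{ is dominant and generically finite,}\\
R\text{ is rationally connected, and } Y\text{ dominates } X
\end{array}\right.\right\}.
$$
Writing $\irr(X)$ for the least degree of a dominant rational map from $X$ to $\P^{\dim X}$, we therefore have
\begin{equation}\label{chain}
c_2(X)\le c_p(X)\le c(X)\le \irr(X).
\end{equation}

The varieties with $c(X)=1$ are the rationally connected ones, and these behave very well in fibrations. Let $f:X\to B$ be a dominant morphism of projective varieties with irreducible general fiber $F$, and suppose that $c(F)=1$. Graber, Harris and Starr [GHS] proved that $f$ has a section if $B$ is a smooth curve, and that $c(X)=1$ if $c(B)=1$.

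Problem 2.4 of [CLM] asks whether this theorem has an analogue for the invariant $c$. The two halves of the theorem suggest two ways to make the question precise.
\begin{enumerate}
\item[(A)] If $B$ is a curve, does $f$ have a multisection whose degree, or at least whose gonality, is bounded in terms of $c(F)$ and $c(B)$?
\item[(B)] Is $c(X)$ bounded in terms of $c(F)$ and $c(B)$?
\end{enumerate}
Here a multisection is an irreducible curve in $X$ that dominates $B$.

We will show that both answers are negative, already for $c(F)=2$ and $c(B)=1$. It does not help to assume that $f$ has local sections everywhere, or that $X$ is simply connected.

\begin{thm}\label{main}
For every $m\ge2$ there are a smooth, simply connected projective surface $X$ and a genus one fibration $f:X\to\P^1$ without multiple fibers, both defined over a number field, such that every multisection of $f$ has gonality at least $m$, and $\irr(X)\le m$.
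\end{thm}

The lower bound concerns only the generic fiber, and we prove it in the following form.

\begin{thm}\label{fields}
The generic fiber of this fibration is a curve $C$ of genus one over $\C(t)$ which has a point over every completion of $\C(t)$. If $C$ has a point over a finite extension $L$ of $\C(t)$, then $L$ is the function field of a curve of gonality at least $m$.
\end{thm}

Note that the degree of $L$ over $\C(t)$ is arbitrary, and that a pencil computing the gonality need have no relation to $t$. As a first consequence, all the invariants in (\ref{chain}) can be computed.

\begin{cor}\label{exact}
The surface of Theorem~\ref{main} satisfies $c_p(X)=c(X)=\irr(X)=m$ for every $p\ge2$.
\end{cor}

\begin{proof}
Two general points of $X$ lie in different fibers, so an irreducible curve through them is a multisection. Thus $c_2(X)\ge m$, and (\ref{chain}) does the rest.
\end{proof}

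Our second result is that, for fibrations in curves, genus one is the only source of trouble. Put $e(1)=1$, $e(2)=2$, and $e(k)=2k(k-2)$ for $k\ge3$.

\begin{thm}\label{positive}
Let $f:X\to B$ be a dominant morphism of projective varieties whose geometric generic fiber $F$ is an irreducible curve of gonality $k$. Assume that $F$ has no rational map of degree $k/2$ onto a curve of genus one. Then
$$
c(X)\le e(k)\,c(B).
$$
If $B$ is a curve, then $f$ has a multisection of degree at most $e(k)$.
\end{thm}

Together, the two theorems decide the question for curves of each gonality.

\begin{cor}\label{parity}
Fix $k\ge1$, and consider fibrations whose geometric generic fiber is a curve of gonality exactly $k$. If $k$ is odd, the answers to {\rm(A)} and {\rm(B)} are positive. If $k$ is even, both are negative, even for $B=\P^1$.
\end{cor}

The proof uses the Castelnuovo--Severi inequality [St, Theorem 3.11.3], which we will also need later. Suppose that a function field $M$ in one variable, over an algebraically closed field of any characteristic, is generated by two subfields of genera $g_1,g_2$ and finite indices $n_1,n_2$. Then
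\begin{equation}\label{CS}
g(M)\le n_1g_1+n_2g_2+(n_1-1)(n_2-1).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{parity}]
For odd $k$, Theorem~\ref{positive} applies. Suppose that $k=2d$. Let $K=\C(t)$, and let $C$ be the curve of Theorem~\ref{fields}. Choose $h\in K(C)$ with at least $4d$ simple zeros over $\overline K$; a function of large degree minus a general constant will do. Let $X'\to\P^1$ be a smooth projective model of $K(C)(h^{1/d})$. Its geometric generic fiber $F$ is a cyclic cover of $C_{\overline K}$ of degree $d$, so $\gon(F)\le 2d$.

Suppose that $F$ carries a nonconstant function $\psi$ of degree less than $2d$. The field $M=\overline K(C)(\psi)$ equals $\overline K(C)(h^{1/a})$ for some divisor $a$ of $d$, and $\psi$ has degree at most $2a-1$ on $M$. Since $C$ has genus one, $a>1$. The Hurwitz formula and (\ref{CS}) now give
$$
1+2d(a-1)\le g(M)\le a+(a-1)(2a-2)=1+(2a-1)(a-1),
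$$
which is impossible because $a\le d$. Hence $\gon(F)=k$.

The curve $C$ has a point over the function field of any multisection of $X'$. So all multisections of $X'$ have gonality at least $m$, and $c(X')\ge m$. Since $m$ is arbitrary, we are done.
\end{proof}

A bound for fibers of any dimension, under a rationality assumption over the function field of $B$, is given in Proposition~\ref{norm}. We do not know whether (A) and (B) hold for higher-dimensional fibers with trivial Albanese variety.

Here is how the argument relates to earlier work. Lower bounds for gonality are usually drawn from the positivity of the canonical bundle, as in [BDELU]. Our surfaces are covered by curves of genus one, on which that bundle is trivial. Ulmer [U] determined the rational curves on a very general elliptic surface over $\P^1$ with a section and with $p_g\ge2$, but such a surface has $\irr=2$.

That multiple fibers restrict multisections is a familiar idea; it underlies Campana's orbifold base [Ca]. If multiple fibers are allowed, Lemma~\ref{ramified} below gives counterexamples to (A) and (B) by itself. To do without them, we use surfaces on which multiple fibers appear only after reduction modulo a prime. Reduction of function fields goes back to Deuring [D], and degeneration is used to exclude sections in [GHMS]. The proof of Theorem~\ref{positive} combines the main result of [GHS] with de Jong's norm construction [GHS, \S3.2] and a known descent argument for gonality (see [P] and [RX]).

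\section{Preliminary definitions and constructions}

Let $M$ be a function field in one variable over an algebraically closed field $\kappa$. By a point of $M$ we mean a closed point of its smooth projective model. The degree of a nonconstant $h\in M$ is $[M:\kappa(h)]$, and $\gon(M)$ is the least such degree.

We need two constructions. The first passes from a function field over $\C$ to one over a residue field of $\C$. The second produces the surfaces.

\subsection{Reducing a function field}\label{reduction}

Let $v$ be a valuation of $\C$, of any rank. Its value group is divisible, and its residue field $\kappa$ is algebraically closed. The {\em Gauss valuation} on $\C(t)$ assigns to a polynomial the least value of its coefficients. It has residue field $\kappa(t)$, and it is the only extension of $v$ for which $t$ is a unit with residue transcendental over $\kappa$.

Now let $L$ be a finite extension of $\C(t)$, and let $w$ be an extension of the Gauss valuation to $L$. Write $\cO_w$ for its valuation ring and $\overline L$ for its residue field. The ramification index and the residue degree of a finite extension of valued fields are at most its degree. So $\overline L$ is a finite extension of $\kappa(t)$, and by divisibility $w$ has the same value group as $v$.

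The following fact is standard.

\begin{lm}\label{drops}
We have $\gon(\overline L)\le\gon(L)$.
\end{lm}

\begin{proof}
Let $\psi\in L$ have degree $k$. The residue field of $\C(\psi)$ has index at most $k$ in $\overline L$, so it is larger than $\kappa$. For each $a\in\C$ choose $b_a\in\C^*$ such that $h_a=(\psi-a)/b_a$ is a unit for $w$. Every unit of $\C(\psi)$ is the product of a unit of $\C$ and of powers of the $h_a$. Hence some $h_a$ has residue $\overline h_a\notin\kappa$.

The restriction of $w$ to $\C(\psi)=\C(h_a)$ is then the Gauss valuation in the variable $h_a$. Its residue field is $\kappa(\overline h_a)$, and so $\overline h_a$ has degree at most $k$.
\end{proof}

To bound the gonality of $\overline L$ from below, we will use the next lemma.

\begin{lm}\label{ramified}
Let $m\ge2$ be invertible in the algebraically closed field $\kappa$, and let $M$ be a finite extension of $\kappa(t)$. Suppose there are distinct $a_1,\dots,a_{2m}\in\kappa$ such that every zero of every $t-a_i$ on $M$ has order divisible by $m$. Then $\gon(M)\ge m$.
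\end{lm}

\begin{proof}
If $\kappa$ has characteristic $\ell>0$ and $t=s^\ell$ in $M$, then $t-a_i=(s-a_i^{1/\ell})^\ell$. As $\ell$ is prime to $m$, the hypothesis passes from $t$ to $s$. We may therefore assume that $M$ is separable over $\kappa(t)$.

Suppose that $h\in M$ is nonconstant of degree less than $m$. Let $M'=\kappa(t,h)$, let $g$ be its genus, and put
$$
b=[M:M'],\qquad k=[M':\kappa(h)],\qquad \delta=[M':\kappa(t)].
$$
Thus $bk<m$.

Consider a zero of $t-a_i$ on $M'$, of order $n$. At a point of $M$ above it, the order is at least $m$ and at most $bn$. It follows that $n\ge k+1$. So $M'$ has at most $\delta/(k+1)$ points over $a_i$, and these contribute at least $\delta k/(k+1)$ to the degree of the different. Since $k+1\le m$, the Hurwitz formula gives
$$
2g-2+2\delta\ \ge\ 2m\,\frac{\delta k}{k+1}\ \ge\ 2\delta k.
$$
On the other hand $g\le(\delta-1)(k-1)$ by (\ref{CS}), which says that
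$$
2g-2+2\delta\le 2(\delta-1)k.
$$
This is a contradiction.
\end{proof}

\subsection{Constructing the surfaces}\label{surfaces}

Fix $m\ge2$. We begin with a Halphen surface of index $m$. These surfaces are classical (see [CD, \S2]); we recall the facts we need, with their proofs.

Let $E\subset\P^2$ be a smooth cubic over $\overline\Q$. Choose distinct points $p_1,\dots,p_9\in E(\overline\Q)$ such that the line bundle
$$
\eta=\cO_E(3)(-p_1-\dots-p_9)
$$
has order exactly $m$. Let $H$ be the blow-up of $\P^2$ at these points, and write $E$ also for the proper transform of the cubic. Then $K_H=-E$ and $\cO_H(E)|_E=\eta$.

\begin{lm}\label{halphen}
There is a relatively minimal genus one fibration $u:H\to\P^1$ with $u^*(\infty)=mE$. It has no other multiple fiber, and it has a multisection of degree $m$.
\end{lm}

\begin{proof}
Consider the sequences
$$
0\to\cO_H((j-1)E)\to\cO_H(jE)\to\eta^j\to0.
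$$
The bundle $\eta^j$ has no cohomology for $0<j<m$. By induction, $h^0(jE)=1$ and $h^1(jE)=0$ for $0\le j<m$. Taking $j=m$, we find that $|mE|$ is a pencil with a member disjoint from $E$. It defines a morphism $u$ with $u^*(\infty)=mE$.

In the Stein factorization $H\to T\to\P^1$ the curve $T$ is rational, and it has a single point over $\infty$. If $T\to\P^1$ has degree $a$, then $(m/a)E$ moves in a pencil, so $a=1$. The fibers of $u$ are thus connected. The class $K_H$ has degree zero on all their components. Hence the general fiber has genus one, and no fiber contains a $(-1)$-curve.

An exceptional curve of $H\to\P^2$ meets $E$ once, so it is a multisection of degree $m$. If a fiber has the form $aD$ with $a>1$, it follows that $a$ divides $m$. Since $\Pic(H)$ is torsion free, $D$ is linearly equivalent to $(m/a)E$. That divisor does not move, so the fiber is $mE$.
\end{proof}

Next we fix an integral model. Cover $H$ by finitely many affine open sets $U_j$ on which $E$ has an equation $e_j$, and put
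\begin{equation}\label{gj}
g_j=u\,e_j^m .
\end{equation}
The function $g_j$ is regular on $U_j$ and has no zero on $E$. In other words, $e_j$ and $g_j$ generate the unit ideal.

All of this can be defined over a number field. For a suitable integer $N\ge1$, it extends over the ring $A$ obtained by inverting $N$ in the ring of integers. We obtain
\begin{enumerate}
\item a projective $A$-scheme $\cH$ which is a model of $H$, with a closed subscheme $\cE$ extending $E$;
\item a cover of $\cH$ by affine open sets $\cU_j$ extending the $U_j$; and
\item extensions of $e_j$ and $g_j$ to $\cU_j$ which generate the unit ideal, and such that $e_j$ defines $\cE\cap\cU_j$.
\end{enumerate}
Replacing $N$ by a multiple, we may assume that $2m$ divides $N$, and that the finite critical values of $u$ are integral over $\Z[1/N]$.

Our surface depends on one parameter.

\begin{hyp}\label{hyp}
The number $\lambda\in\C$ is not integral over $\Z[1/N]$.
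\end{hyp}

For instance, we may take $\lambda=1/\ell$ for any prime $\ell$ not dividing $N$. Any transcendental number is also allowed. Define $\varphi:\P^1\to\P^1$ by
$$
\varphi(t)=\lambda\,(t^{2m}-1).
$$
Let $X$ be the normalization of the pullback of $u:H\to\P^1$ by $\varphi$, and let $f:X\to\P^1$ be its projection to the $t$-line.

\begin{prop}\label{geometry}
The surface $X$ is smooth and simply connected, and $\irr(X)\le m$. The genus one fibration $f$ has no multiple fibers, and its generic fiber has a point over every completion of $\C(t)$.
\end{prop}

\begin{proof}
The map $\varphi$ is branched only over $-\lambda$ and $\infty$. By Hypothesis~\ref{hyp}, $-\lambda$ is not a critical value of $u$. So over $t\ne\infty$ the pullback is already smooth, and its fibers are fibers of $u$ other than $mE$.

Near a point of $E$, choose analytic coordinates $x,y$ on $H$ with $1/u=x^m$. Near $t=\infty$, choose a coordinate $s$ with $1/\varphi=s^{2m}$. The pullback has equation $x^m=s^{2m}$, and its normalization is the disjoint union of the sheets $x=\zeta s^2$ with $\zeta^m=1$. On each sheet $(s,y)$ are coordinates. Thus $f$ is smooth over $\infty$.

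We conclude that $X$ is smooth, and that $f$ is a relatively minimal genus one fibration without multiple fibers. By Kodaira's classification, every fiber then has a component of multiplicity one. Hensel's lemma supplies the local points.

The surface $H$ has topological Euler number $12$, and its fibers over $-\lambda$ and $\infty$ have Euler number zero. So $X$ has Euler number $24m$. The fundamental group of a relatively minimal elliptic surface with positive Euler number is the orbifold fundamental group of its base [FM, Theorem II.2.3]. Here the base is $\P^1$ with no orbifold points, so $X$ is simply connected.

Finally, the generic fiber of $f$ inherits from $H$ a divisor of degree $m\ge2$. By Riemann--Roch it carries a function $\psi$, nonconstant on that fiber, of degree at most $m$. The map $(t,\psi):X\dashrightarrow\P^1\times\P^1$ shows that $\irr(X)\le m$.
\end{proof}

\section{Proofs of the theorems}

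\subsection{The proof of the lower bound}\label{lower}

We now prove Theorems~\ref{main} and~\ref{fields}, for the surface $X$ just constructed. It is defined over a number field if we take $\lambda=1/\ell$. In view of Proposition~\ref{geometry}, one thing remains to be shown: if the generic fiber of $f$ has a point over a finite extension $L$ of $\C(t)$, then $\gon(L)\ge m$.

Such a point gives a point $q\in H(L)$ with
$$
u(q)=\lambda\,(t^{2m}-1).
$$
The plan is to choose a valuation for which $\lambda$ is large. This forces $q$ to reduce into the multiple fiber $mE$, and the multiplicity of that fiber is then passed on to the zeros of $t^{2m}-1$. There are three steps.

\medskip

\noindent\underline{Step 1}: {\em We reduce the point $q$.}
The integral closure of $\Z[1/N]$ in $\C$ is the intersection of the valuation rings of $\C$ that contain $\Z[1/N]$. By Hypothesis~\ref{hyp}, there is thus a valuation $v$ of $\C$ whose ring contains $A$ and for which $v(\lambda)<0$. The integer $2m$ is invertible in its residue field $\kappa$.

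Choose $w$ on $L$ as in Section~\ref{reduction}, and let $\Gamma$ be the smooth projective curve over $\kappa$ with function field $\overline L$. Since $\cH$ is proper over $A$, the point $q$ extends to a morphism $\spec\cO_w\to\cH$. Its restriction to $\spec\overline L$ extends in turn to a morphism
$$
\overline q:\Gamma\to\cH\otimes_A\kappa ,
$$
which may be constant.

Suppose that $\overline q(\Gamma)$ meets $\cU_j$. Then the generic point of $\Gamma$ maps into $\cU_j$. That is, the closed point of $\spec\cO_w$ maps into $\cU_j$, and hence so does all of $\spec\cO_w$. The elements $e_j(q)$ and $g_j(q)$ therefore lie in $\cO_w$, and (\ref{gj}) gives
\begin{equation}\label{key}
g_j(q)=\lambda\,(t^{2m}-1)\,e_j(q)^m .
\end{equation}
We have $w(\lambda)<0$ and $w(t^{2m}-1)=0$, so $w(e_j(q))>0$. Thus $\overline q$ maps the generic point of $\Gamma$ into $\cE$. As $\cE$ is closed, it maps every point of $\Gamma$ into $\cE$.

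\medskip

\noindent\underline{Step 2}: {\em Every zero of $t^{2m}-1$ on $\Gamma$ has order divisible by $m$.}
Let $z$ be a closed point of $\Gamma$, and choose $j$ such that $z$ maps into $\cU_j$. By Step 1, $e_j$ vanishes at $\overline q(z)$, and so $g_j$ does not. The function $\overline q^{\,*}g_j\in\overline L$ is therefore a unit at $z$. It is the residue of $g_j(q)$, so in particular $w(g_j(q))=0$.

Choose an $m$-th root of $\lambda$ in $\C$, and put $h=\lambda^{1/m}e_j(q)$. Equation (\ref{key}) shows that $w(h)=0$. Taking residues, we obtain the identity
$$
\overline q^{\,*}g_j=(t^{2m}-1)\,\overline h^{\,m}
$$
in $\overline L^{\,*}$. The left side has order zero at $z$, which proves the assertion.

\medskip

\noindent\underline{Step 3}: {\em We compare gonalities.}
The polynomial $t^{2m}-1$ has $2m$ distinct roots in $\kappa$. By Step 2, they satisfy the hypothesis of Lemma~\ref{ramified} for the field $\overline L$. Combining that lemma with Lemma~\ref{drops}, we get
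$$
\gon(L)\ge\gon(\overline L)\ge m .
$$
This proves Theorem~\ref{fields}. Applying it to the function field of a multisection gives Theorem~\ref{main}. \qed

\subsection{The proof of the upper bound}

We turn to Theorem~\ref{positive}. The first point is that the expected multiplicative bound does hold, in any dimension, when the maps to rationally connected varieties can be chosen without monodromy.

We use [GHS, Corollary 1.3]: if a morphism of complex varieties is dominant, and its base and general fiber are rationally connected, then so is its source.

\begin{prop}\label{norm}
Let $X\to B$ be a dominant morphism of projective varieties, and let $K=\C(B)$. Suppose that the generic fiber is dominated by a $K$-variety $Y$ which has a dominant, generically finite rational $K$-map of degree $e$ to a geometrically rationally connected $K$-variety $R$. Then $c(X)\le e\,c(B)$.
\end{prop}

\begin{proof}
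We may take $R$ smooth and projective. Put $b=c(B)$. By definition there is a field $K'\supset K$ which has degree $b$ over the function field $K_0$ of a rationally connected complex variety.

Let $W$ be the Weil restriction of $R_{K'}$ from $K'$ to $K_0$. Geometrically it is a product of $b$ rationally connected varieties, so it is geometrically rationally connected. By the result just quoted, $K_0(W)$ is the function field of a rationally connected variety over $\C$.

The field $K'(W)$ has degree $b$ over $K_0(W)$. The canonical map $W_{K'}\to R_{K'}$ is geometrically a projection onto a factor, and hence is dominant. So $K'(W)$ contains $K(R)$. Any compositum of $K'(W)$ and $K(Y)$ over $K(R)$ has degree at most $eb$ over $K_0(W)$, and it contains $\C(X)$.
\end{proof}

It remains to find such a map when the fibers are curves.

\begin{lm}\label{descent}
Let $C$ be a smooth, projective, geometrically connected curve over a field $K$ of characteristic zero. Suppose that $C_{\overline K}$ has gonality $k$, and has no map of degree $k/2$ onto a curve of genus one. Then $C$ has a finite $K$-morphism of degree at most $e(k)$ to a curve of genus zero.
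\end{lm}

\begin{proof}
Let $M\subset\overline K(C)$ be the field generated over $\overline K$ by all the functions of degree $k$. It is stable under the Galois group of $K$. So $M=\overline K(D)$ for a finite $K$-morphism $C\to D$ of smooth projective curves. Let $d$ be the degree of this morphism, and put $n=k/d$. The gonality of $D_{\overline K}$ is exactly $n$: the generators of $M$ have degree $n$ on $D$, and a function of smaller degree would have degree less than $k$ on $C$.

We claim that $g(D)\le(n-1)^2$. Choose functions $h_1,\dots,h_s$ of degree $k$ that generate $M$, and let $M_j=\overline K(h_1,\dots,h_j)$. Each of $h_1,\dots,h_j$ has the same degree $n_j=k/[\overline K(C):M_j]$ on $M_j$. We show by induction that $g(M_j)\le(n_j-1)^2$, the case $j=1$ being clear. Put $a=[M_j:M_{j-1}]$, so that $n_j=an_{j-1}$. Applying (\ref{CS}) to $M_{j-1}$ and $\overline K(h_j)$ gives
\begin{align*}
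g(M_j)&\le a(n_{j-1}-1)^2+(a-1)(n_j-1)\\
&\le (n_j-a)(n_j-1)+(a-1)(n_j-1)=(n_j-1)^2,
\end{align*}
which proves the claim.

If $g(D)=0$, then $n=1$, and $C\to D$ has degree $k\le e(k)$. If $g(D)=1$, then $n=2$ and $d=k/2$, which we have excluded. If $g(D)\ge2$, then $n\ge3$ by the claim. The ratio of two independent regular differentials on $D$ is a function over $K$ of degree at most $2g(D)-2\le2n(n-2)$. Its degree on $C$ is at most $2k(n-2)\le e(k)$.
\end{proof}

Apply Lemma~\ref{descent} to the smooth model of the generic fiber of $f:X\to B$. Proposition~\ref{norm} then gives $c(X)\le e(k)\,c(B)$. If $B$ is a curve, the genus zero curve in the lemma has a rational point by Tsen's theorem. A closed point above it has degree at most $e(k)$, and it defines the required multisection. This proves Theorem~\ref{positive}. \qed

\section{An example}

It may seem odd that the argument of Section~\ref{lower} finds ramification over the roots of $t^{2m}-1$. The fibration has local sections there, and a multisection over $\C$ has no reason to ramify. The explanation is that the reduction merges several singular fibers, each of which has a local section, into one fiber which has none.

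For $m=2$ this can be seen in a single equation. Put $P=t^4-1$, and let $C$ be the genus one curve
\begin{equation}\label{example}
y^2=P\,x^4+x^2+\frac1{P+5}
\end{equation}
over $\C(t)$. After $x$ and $y$ are rescaled by $\sqrt5$, it is the pullback of $y^2=ux^4+x^2+1/(u+1)$ by $u=(t^4-1)/5$. So the role of $\lambda$ is played by $1/5$.

The curve $C$ has points over every completion of $\C(t)$. At a place where $P$ has even order, including $t=\infty$, the element $P$ is a square, and the points with $x=\infty$ are rational. At a zero of $P$, the unit $1/(P+5)$ is a square, and there are points with $x=0$.

The quartic in (\ref{example}) degenerates at twelve finite places, those where $P=0$, $P=-5$ or $P=5/3$. For a valuation of $\C$ extending the $5$-adic one, these places come together in threes at the fourth roots of unity. The equation reduces to
\begin{equation}\label{reduced}
P\,y^2=\xi^2+\xi+1,\qquad\text{where }\xi=P\,x^2 .
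\end{equation}

Now suppose that $C$ has a point over a finite extension $L$ of $\C(t)$, and choose $w$ as in Section~\ref{reduction}. If $x$ reduces to $0$ or $\infty$, then (\ref{example}) shows that $P$ is a square in $\overline L$. Otherwise we obtain a solution of (\ref{reduced}) in $\overline L$ with $x\ne0$. If $P$ had odd order at some point of $\overline L$, then so would $\xi$. The right side of (\ref{reduced}) would be nonzero of even order there, while the left side would be zero or of odd order.

In every case, then, all the zeros of $t^4-1$ on $\overline L$ have even order. By Lemmas~\ref{drops} and~\ref{ramified}, the field $L$ is not rational. So the curve (\ref{example}) is soluble everywhere locally, yet it acquires no rational point when $t$ is replaced by any nonconstant rational function.

\begin{thebibliography}{BDELU}

\bibitem[BDELU]{BDELU} F. Bastianelli, P. De Poi, L. Ein, R. Lazarsfeld and B. Ullery, Measures of irrationality for hypersurfaces of large degree, {\em Compositio Math.} 153 (2017).

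\bibitem[Ca]{Ca} F. Campana, Orbifolds, special varieties and classification theory, {\em Ann. Inst. Fourier} 54 (2004).

\bibitem[CD]{CD} S. Cantat and I. Dolgachev, Rational surfaces with a large group of automorphisms, {\em J. Amer. Math. Soc.} 25 (2012).

\bibitem[CLM]{CLM} N. Chen, R. Lazarsfeld and F. Moretti, Connecting families of curves, arXiv:2609.20716.

\bibitem[D]{D} M. Deuring, Reduktion algebraischer Funktionenk\"orper nach Primdivisoren des Konstantenk\"orpers, {\em Math. Z.} 47 (1942).

\bibitem[FM]{FM} R. Friedman and J. Morgan, {\em Smooth Four-Manifolds and Complex Surfaces}, Springer, 1994.

\bibitem[GHMS]{GHMS} T. Graber, J. Harris, B. Mazur and J. Starr, Rational connectivity and sections of families over curves, {\em Ann. Sci. \'Ecole Norm. Sup.} 38 (2005).

\bibitem[GHS]{GHS} T. Graber, J. Harris and J. Starr, Families of rationally connected varieties, {\em J. Amer. Math. Soc.} 16 (2003).

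\bibitem[P]{P} B. Poonen, Gonality of modular curves in characteristic $p$, {\em Math. Res. Lett.} 14 (2007).

\bibitem[RX]{RX} J. Ro\'e and X. Xarles, Galois descent for the gonality of curves, {\em Math. Res. Lett.} 25 (2018).

\bibitem[St]{St} H. Stichtenoth, {\em Algebraic Function Fields and Codes}, second edition, Springer, 2009.

\bibitem[U]{U} D. Ulmer, Rational curves on elliptic surfaces, {\em J. Algebraic Geom.} 26 (2017).

\end{thebibliography}

\end{document}
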